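\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Cusick--Li--St\u anic\u a conjecture has almost no exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $\eps>0$, the conjecture of Cusick, Li and St\u anic\u a on balanced elementary symmetric Boolean functions has $O_\eps(X^\eps)$ counterexamples of degree at most $X$, with no restriction on the number of variables.
\end{abstract}

\maketitle

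\section{Introduction}

A Boolean function is balanced if it takes the values 0 and 1 equally often. For the elementary symmetric polynomial $\sigma_{n,d}$ of degree $d\leq n$ in $n$ variables over $\mathbb F_2$, this means that
$$\sum_{j=0}^n(-1)^{\binom jd}\binom nj=0.$$
Cusick, Li and St\u anic\u a \cite{CLS08,CLS09} showed that when $d\geq 2$ is a power of two, $\sigma_{n,d}$ is balanced exactly for $n\equiv-1\pmod{2d}$. They conjectured \cite[Conjecture 1]{CLS08} that there are no other nonlinear examples. Equivalently, $\sigma_{n,d}$ should never be balanced unless $d$ is a power of two.

The conjecture holds for odd $d$ \cite{CLS08}. For fixed $d$ the sum above is a linear recurrence sequence in $n$, and Castro and Medina \cite{CM} deduced the conjecture for large $n$ from its asymptotics. Guo, Gao and Zhao \cite{GGZ} gave an explicit threshold, of order $d^2$. Below this threshold, Gao, Liu and Zhang \cite{GLZ} and Su, Tang and Pott \cite{STP} found conditions that the binary expansions of $n$ and $d$ must satisfy, and Castro, Gonz\'alez and Medina \cite{CGM} excluded further families by computing 2-adic valuations. As far as we know, these results leave open a positive proportion of all degrees.

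Here we reduce the possible counterexamples to a set that grows more slowly than any power. Call a pair $(n,d)$ \textit{exceptional} if $d$ is not a power of two and $\sigma_{n,d}$ is balanced.

\begin{theorem}\label{main}
For every $\eps>0$, the number of exceptional pairs $(n,d)$ with $d\leq X$ is $O_\eps(X^\eps)$.
\end{theorem}

In particular, the conjecture holds in any number of variables for all but $O_\eps(X^\eps)$ degrees $d\leq X$, and in every degree for all but $O_\eps(X^\eps)$ values $n\leq X$. We do not prove the full conjecture, and the implied constant is not made effective. Along the way we obtain an explicit threshold which depends only on the two lowest binary digits of $d$.

\begin{theorem}\label{threshold}
Let $(n,d)$ be exceptional, and let $R<Q$ be the two smallest powers of two in the binary expansion of $d$. Then $2d\leq n<3RQ$.
\end{theorem}

The proof runs as follows. We begin by rewriting balancedness as an equality between the bias of the lowest digit and a lacunary binomial tail. Comparing their sizes gives Theorem~\ref{threshold}, and allows us to sort the exceptional pairs into few classes, each clustered near a limiting hypersurface. We then use the interpolation determinants of Bombieri and Pila \cite{BP} to bound the size of a cluster, provided that the hypersurface contains no algebraic curve. This last condition has to be checked in three regimes: one depends on the heat equation, one on a residue, and one on the divergence of an asymptotic series. Integer points near curves were used in a similar spirit by Canfield and Pomerance \cite{CP} to count ties among Stirling numbers.

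\section{The equation satisfied by an exceptional pair}

We will work in probabilistic language. Let $J$ be the weight of a random vector in $\mathbb F_2^n$, and put $Y=J+\frac12$ and $\mu=(n+1)/2$. Thus $Y$ is the endpoint of a random walk from $\mu$ with $n$ steps $\pm\frac12$. For $y\in n/2+\Z$, the probability that $Y-\mu=y$ is
$$p(n,y)=\frac{2^{-n}\,\Gamma(n+1)}{\Gamma(n/2+y+1)\,\Gamma(n/2-y+1)}.$$
The powers of two in the binary expansion of $d$ will be called its \textit{digits}. For a power of two $K$, a \textit{$K$-cell} is an open interval $(jK,(j+1)K)$ with $j\in\Z$, and it is even or odd according as $j$ is. By Lucas' theorem, $\sigma_{n,d}=1$ exactly when $Y$ lies in an odd $K$-cell for every digit $K$ of $d$.

From now on $(n,d)$ is exceptional, and $R<Q$ are the two smallest digits of $d$. The next lemma is contained in \cite[\S III]{STP}; we include a short proof.

\begin{lemma}\label{digits}
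We have $R\geq2$, and $\mu$ lies in an odd $K$-cell for every digit $K$ of $d$. In particular $n\geq 2d$.
\end{lemma}

\begin{proof}
Let $\chi_K$ be $1$ on the odd $K$-cells and $-1$ on the even ones. The event $\chi_K(Y)=1$ contains the disjoint events $\sigma_{n,d}=1$ and $J=K$, so $\mathbb E\chi_K(Y)>0$. Since $\chi_K$ is odd about each multiple of $K$, the walks that meet $K\Z$ contribute zero to this expectation, by reflection. Hence some walk stays inside an odd $K$-cell. This forces $K\geq 2$ and places $\mu$ in such a cell. It follows that $\mu>d$.
\end{proof}

Write $\mu=b+\eta\rho$, where $b$ is a multiple of $R$ nearest to $\mu$, $\eta=\pm1$, and $\frac12\leq\rho\leq R/2$. Note that $2\rho\in\Z$. We use the coordinate $\ell=\eta(Y-b)\in\frac12+\Z$, in which the odd $R$-cells become $(0,R)+2R\Z$. Let $M$ be the set of all $\ell\in\frac12+\Z$ such that $b+\eta\ell$ lies in an odd $R$-cell, but in an even $K$-cell for some other digit $K$. Set
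\begin{equation}\label{def_B}
B(n,\rho)=\frac1R\sum_{\substack{0<k<R\\ k\text{ odd}}}\frac{\sin(\pi k\rho/R)}{\sin(\pi k/2R)}\cos^n\frac{\pi k}{2R},
\qquad T=\sum_{\ell\in M}p(n,\ell-\rho).
\end{equation}

\begin{proposition}\label{equation}
Every exceptional pair satisfies $B(n,\rho)=T$.
\end{proposition}

\begin{proof}
On half-integers we have the finite Fourier expansion
$$\chi_R(b+\eta\ell)=\frac2R\sum_{\substack{0<k<R\\ k\text{ odd}}}\frac{\sin(\pi k\ell/R)}{\sin(\pi k/2R)}.$$
Taking expectations shows that $Y$ lies in an odd $R$-cell with probability $\frac12+B(n,\rho)$, as in the proof of \cite[Theorem 1]{STP}. Therefore $\sigma_{n,d}=1$ with probability $\frac12+B(n,\rho)-T$.
\end{proof}

We next describe $M$. Let $(E,E+Q)$ be the $Q$-cell containing $\mu$. In the coordinate $\ell$, the points $E$ and $E+Q+R$ become $-\Delta_-$ and $\Delta_+$, in some order, where
$$\Delta_\pm\in R\Z,\qquad R\leq\Delta_\pm\leq Q,\qquad \Delta_-+\Delta_+=Q+R.$$
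By Lemma~\ref{digits}, $M$ avoids $(-\Delta_-,\Delta_+)$. On the other hand, every odd $R$-cell inside an even $Q$-cell contributes to $M$. Hence, for $j\in\frac12+\Z$ with $0<j<Q$,
\begin{equation}\label{mask}
\pm(\Delta_\pm+j)\in M\iff j\in(0,R)+2R\Z,
\end{equation}
and $M$ contains at least a quarter of every initial segment of the sequences $\pm(\Delta_\pm+j)$, $j=\frac12,\frac32,\ldots$. We put
$$\Delta=\min(\Delta_-,\Delta_+),\qquad \beta=\Delta/\sqrt n,\qquad \lambda=n/R^2,$$
and choose a sign $\tau$ with $\Delta=\Delta_\tau$.

The size of $T$ is governed by the convex function
$$I(x)=\tfrac12(1+x)\log(1+x)+\tfrac12(1-x)\log(1-x)=\frac{x^2}2+\frac{x^4}{12}+\cdots,$$
which satisfies $x^2/2\leq I(x)\leq x^2\log2$ on $[0,1]$. Let $\Phi$ be the standard normal distribution function.

\begin{lemma}\label{tail}
Let $y_0$ be the distance from $\rho$ to $M$. Then $y_0\leq Q$, $|y_0-\Delta|\leq R$, $\Delta/2\leq y_0\leq2\Delta$, and
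$$\tfrac14\Phi\left(-\sqrt{2nI(2y_0/n)}\right)\leq T\leq 2e^{-nI(2y_0/n)}.$$
\end{lemma}

\begin{proof}
We have $y_0=\min_\pm(\Delta_\pm+\frac12\mp\rho)$ and $y_0\leq\mu-E+\frac12=n/2-(E-1)$. This gives the bounds on $y_0$, and shows that $k=n/2-y_0$ is an integer with $1\leq k<n/2$. Since $p(n,y)$ decreases with $|y|$ on $n/2+\Z$, the description of $M$ yields
$$\tfrac14\Pr(J\leq k)\leq T\leq2\Pr(J\leq k).$$
For such $k$ one has
$$\Phi\left(-\sqrt{2nI(1-2k/n)}\right)\leq\Pr(J\leq k)\leq e^{-nI(1-2k/n)},$$
by the inequality of Zubkov and Serov \cite{ZS} and by Chernoff's bound.
\end{proof}

The function $B$ is entire in $n$ and $\rho$. We have $|\sin k\theta|\leq ke^{k|\operatorname{Im}\theta|}|\sin\theta|$, and $\cos kx\leq e^{-(k^2-1)x^2/2}\cos x$ for $0\leq kx<\pi/2$. So for $\operatorname{Re}n>0$,
\begin{equation}\label{first_term}
B(n,\rho)=\frac{\sin(\pi\rho/R)}{R\sin(\pi/2R)}\cos^n\left(\frac\pi{2R}\right)(1+\omega),
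\end{equation}
where
$$|\omega|\leq\sum_{k\geq3}k\exp\left(\frac{\pi k|\operatorname{Im}\rho|}R-\frac{\pi^2(k^2-1)\operatorname{Re}n}{8R^2}\right).$$

\begin{lemma}\label{bias}
If $\lambda\geq1$ then $B(n,\rho)\asymp(\rho/R)\cos^n(\pi/2R)$. If $\lambda\leq1$ then $B(n,\rho)\gg\min(1,\rho/\sqrt n)$.
\end{lemma}

\begin{proof}
In the first case $|\omega|<\frac12$ in \eqref{first_term}. In the second case we may assume that $n$ is large. By the reflection argument of Lemma~\ref{digits}, $2B(n,\rho)$ is the probability that a walk from $\rho$ stays in $(0,R)$ for $n$ steps. By the gambler's ruin formula, an infinite walk from $\rho$ enters $[\sqrt n/4,\infty)$ before it meets $0$ with probability $\gg\min(1,\rho/\sqrt n)$. With probability $\gg1$ it then stays at distance less than $\sqrt n/4$ from its point of entry for $n$ further steps. As $R\geq\sqrt n$ and $\rho\leq R/2$, such a walk has not left $(0,R)$.
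\end{proof}

We shall also need two standard facts about $p$. Multiplying the ratios of consecutive binomial coefficients gives
\begin{equation}\label{ratio}
p(n,v)\leq p(n,u)\exp\left(-\frac{2(v^2-u^2)}{n+1}\right)\qquad(0\leq u\leq v,\quad u,v\in n/2+\Z).
\end{equation}
By Stirling's series, for every $N\geq 1$ there is a function $\mathcal E_N$, holomorphic near the origin of $\C^2$ and vanishing there, such that
\begin{equation}\label{stirling}
p(n,y)=\sqrt{\frac2{\pi n}}\,e^{-nI(2y/n)}\left(1+\mathcal E_N\left(\frac1n,\frac{2y}n\right)+O_N(|n|^{-N})\right)
\end{equation}
for complex $n,y$ with $|\arg n|\leq\pi/4$, $|n|$ large and $|y/n|$ small.

\section{The size of an exceptional pair}

We now compare the two sides of the equation $B=T$, starting with the explicit threshold.

\begin{proof}[Proof of Theorem~\ref{threshold}]
The lower bound is in Lemma~\ref{digits}. Suppose that $n\geq3RQ$, so that $\lambda\geq6$ and $Q^2/n\leq\lambda/9$. For $u\geq0$,
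$$\Phi(-u)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-(u+v)^2/2}\,dv\geq\frac1{\sqrt{2\pi}}\int_0^\infty e^{-u^2-v^2}\,dv=\frac{e^{-u^2}}{2\sqrt2}.$$
Since $2nI(2y_0/n)\leq(8\log2)Q^2/n<0.62\lambda$, Lemma~\ref{tail} gives $T>e^{-0.62\lambda}/12$. On the other hand, $\sin(\pi k/2R)\geq k/R$ in \eqref{def_B}, and so
$$B(n,\rho)\leq\sum_{k\geq1}e^{-\pi^2k^2\lambda/8}<2e^{-1.23\lambda}.$$
Thus $B/T<24e^{-3.66}<1$, contrary to Proposition~\ref{equation}.
\end{proof}

Define $\kappa=\kappa(R)>0$ by
$$I(2\kappa)=-\log\cos(\pi/2R).$$
The right-hand side is at most $\frac12I(1)$, so $\frac12-\kappa\gg1$. Moreover $\kappa\asymp1/R$, and $4R\kappa\to\pi$ as $R\to\infty$.

\begin{proposition}\label{sizes}
Every exceptional pair satisfies
$$\beta^{-2}\leq\lambda\ll1+\beta^2,\qquad\beta^2\ll\lambda+\log n,\qquad\beta\rho\ll\sqrt n.$$
If $\lambda\geq1$, then also $\Delta=\kappa n+O(R\log n)$.
\end{proposition}

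\begin{proof}
The inequality $\beta^{-2}\leq\lambda$ says that $\Delta\geq R$. By Lemma~\ref{tail},
$$e^{-O(1+\beta^2)}\leq T\leq2e^{-\beta^2/2},$$
and we combine this with Lemma~\ref{bias}.

If $\lambda\leq1$ we get $\min(1,\rho/\sqrt n)\ll e^{-\beta^2/2}$. This gives $\beta^2\ll\log n$, and also $\beta\rho\ll\sqrt n$ once $\beta$ exceeds an absolute constant. For smaller $\beta$ use $\rho\leq\Delta=\beta\sqrt n$.

If $\lambda\geq1$ then $-n\log\cos(\pi/2R)\asymp\lambda$. We get $\lambda\ll1+\beta^2$ and $\beta^2\ll\lambda+\log(R/\rho)$, whence
$$\frac{\beta\rho}{\sqrt n}=\frac\rho R\cdot\frac\beta{\sqrt\lambda}\ll\frac\rho R\sqrt{1+\log(R/\rho)}\ll1.$$
Finally, since $\Phi(-u)\gg e^{-u^2/2}/(1+u)$, the same two lemmas show that
$$n\,|I(2y_0/n)-I(2\kappa)|\ll\log n.$$
By convexity, $|I(x)-I(2\kappa)|\geq|x-2\kappa|\,I(2\kappa)/2\kappa\geq\kappa|x-2\kappa|$ on $[0,1]$. Therefore $y_0=\kappa n+O(R\log n)$.
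\end{proof}

\begin{corollary}\label{small_R}
Let $0<\eps<1/10$. There are $O_\eps(X^{3\eps})$ integers $n\in(X/2,X]$ that belong to an exceptional pair with $R\leq X^\eps$.
\end{corollary}

\begin{proof}
Let $X$ be large, so that $\lambda\geq1$, and fix $R$ and $Q$. By Theorem~\ref{threshold} there are at most $3R$ choices for $E$. The number $\mu$ is within $2R$ of $E+\Delta$ or of $E+Q-\Delta$. By Proposition~\ref{sizes}, one of $(\frac12-\kappa)n-E$ and $(\frac12+\kappa)n-E-Q$ is $O(R\log X)$. This leaves $O(R^2\log X)$ values of $n$ for each of the $O(\log^2X)$ choices of $R$ and $Q$.
\end{proof}

The next result shows that it is enough to count the values of $n$.

\begin{proposition}\label{few_d}
Each $n$ belongs to $O(\log^3n)$ exceptional pairs.
\end{proposition}

\begin{proof}
Let $(n,d)$ and $(n,d')$ be distinct exceptional pairs with the same $R$ and $Q$. Let $K>Q$ be the smallest digit at which they differ, say a digit of $d$. It suffices to prove that $K\leq Q\log(n+1)$, for then at most $\log(n+1)$ degrees share given values of $R$ and $Q$.

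Let $(A,A+2K)$ be the $2K$-cell containing $\mu$. By Lemma~\ref{digits}, $\mu=A+K+u$ with $0<u<K$, and the conditions imposed by digits larger than $K$ hold throughout this cell. Hence $\sigma_{n,d}\leq\sigma_{n,d'}$ when $Y$ is in the cell, with strict inequality at $Y=A+K-\frac12$. Both functions are balanced, so $p(n,u+\frac12)$ is at most the probability that $\sigma_{n,d}=1$ and $Y$ is outside the cell.

In that event $Y<A$ or $Y>A+3K+Q$. Thus $v=|Y-\mu|$ satisfies $v>K$ and $v\geq u+\frac12+Q$. Now \eqref{ratio} gives $1\leq(n+1)e^{-2QK/(n+1)}$. Since $n+1\leq3RQ<2Q^2$, the bound on $K$ follows.
\end{proof}

\section{Integer points near a transcendental hypersurface}

By an \textit{algebraic branch} through $z^0\in\C^m$ we mean an $m$-tuple of meromorphic functions on a compact connected Riemann surface, not all constant, together with a point at which the tuple takes the value $z^0$. Expanding in a local parameter, we may substitute a branch into any formal power series centered at $z^0$. We call the series \textit{transcendental} if the result is never zero.

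The following is a version of the method of Bombieri and Pila \cite{BP}. It is close to the Pila--Wilkie theorem \cite{PW}, to its complex analytic treatment by Binyamini and Novikov \cite{BN}, and to Habegger's extension to approximate points \cite{Hab}. We give a proof because one of our series diverges.

\begin{proposition}\label{counting}
Fix integers $k,m,C\geq1$, a real number $\delta>0$, and a transcendental series $F\in\C[[z_1,\ldots,z_m]]$. Let $X\to\infty$ along a sequence. For each $X$ let $S\subset\Z^k$ be a finite set, and let $z:S\to\C^m$ be a map with the following properties.
\begin{enumerate}[(i)]
\item We have $|z(a)|\ll X^{-\delta}$ on $S$.
\item On $S$ we have $z_i(a)=P_i(a)/P_0(a)$ and $a_j=U_j(z(a))/U_0(z(a))$, for complex polynomials $P_i,U_j$ of degree at most $C$, which may depend on $X$. Moreover $P_0(a)\neq0$, $|U_0(z(a))|\geq X^{-C}$, and the coefficients of all the $U_j$ are at most $X^C$ in absolute value.
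\item For every $N\geq 1$ there are polynomials $G_N$ of degree less than $N$, depending on $X$, which converge to the part of $F$ of degree less than $N$ and satisfy $G_N(z(a))\ll_NX^{-\delta N}$ on $S$.
\end{enumerate}
Then $|S|$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $|S|\to\infty$ along a subsequence. Let $V_D$ be the space of polynomials in $z$ of degree at most $D$, and $W_D$ the subspace of those vanishing on $z(S)$. By the compactness of Grassmannians and a diagonal argument, we may assume that each $W_D$ converges to a subspace $W_D^\infty$ of the same dimension. Let $\mathfrak b\subset\C[z]$ be the ideal generated by all the $W_D^\infty$. By (i) it lies in $\mathfrak m=(z_1,\ldots,z_m)$. Let $e$ be the Krull dimension of $\C[z]/\mathfrak b$, and put
$$h(N)=\dim_\C\C[[z]]/(\mathfrak b,F,\mathfrak m^N).$$

We first claim that
\begin{equation}\label{hilbert}
h(N)\ll N^{\max(e-1,0)}.
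\end{equation}
Otherwise $e\geq1$, and $F$ lies in a minimal prime of $\mathfrak b\C[[z]]$ of dimension $e$. Such primes correspond to the points above the origin on the normalizations of the $e$-dimensional components of the variety of $\mathfrak b$. So $F$ vanishes in the completed local ring at one of these points. An algebraic curve through that point gives an algebraic branch on which $F$ vanishes, a contradiction.

Fix $N$, and identify $\C[[z]]/\mathfrak m^N$ with $V_{N-1}$. The image of $(\mathfrak b,F)$ has a basis consisting of truncated monomial multiples of $F$ and of elements of the $W_D^\infty$. By (i) and (iii), each basis vector is a limit of elements of $V_{N-1}$ that are $O(X^{-\delta N})$ on $z(S)$. Complete the basis by $h(N)$ monomials. For large $X$ the approximating elements, together with these monomials, form a basis of $V_{N-1}$ with bounded transition matrices. Consequently, on $z(S)$, any polynomial of bounded degree and with bounded coefficients is a bounded linear combination of the $h(N)$ monomials, up to an error $O(X^{-\delta N})$.

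Let $r=r(D)$ be the rank of the integer matrix obtained by evaluating on $S$ the monomials in $a$ of degree at most $D$. Take a nonzero minor of size $r$, and multiply the row of each point $a$ by $U_0(z(a))^D$. The resulting determinant has absolute value at least $X^{-CDr}$. Its columns are values of polynomials in $z$ with coefficients $O_D(X^{CD})$. By the previous paragraph, its matrix is $X^{CD}$ times the sum of a bounded matrix of rank at most $h(N)$ and a matrix with entries $O(X^{-\delta N})$. If $r\geq h(N)$, it follows that
$$X^{-CDr}\ll_{D,N}X^{CDr-\delta N(r-h(N))}.$$
Taking $N=\lceil5CD/\delta\rceil$, we conclude that for each $D\geq1$ and all large $X$,
\begin{equation}\label{rank}
r(D)\leq2h(\lceil5CD/\delta\rceil).
\end{equation}

By (ii) and the growth of the Hilbert function of $\mathfrak b$, we also have
$$r(CD)\geq\dim V_D/W_D\geq\dim V_D/(\mathfrak b\cap V_D)\gg D^e$$
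for large $X$, with a constant independent of $D$. Together with \eqref{hilbert} and \eqref{rank}, this forces $e=0$. Then \eqref{rank} bounds $r(D)$ independently of $D$. But $r(D)\geq D+1$ as soon as $|S|\geq D+1$, which is a contradiction.
\end{proof}

\begin{remark}\label{holomorphic}
Call a quantity \textit{negligible} if it is $O_A(X^{-A})$ for every $A$. Suppose that (i) holds, and that holomorphic functions $G$ converge uniformly to $F$ on a fixed neighborhood of the origin and are negligible on $z(S)$. Then their Taylor polynomials satisfy (iii).
\end{remark}

\section{Three transcendental series}

This section treats the series to which Proposition~\ref{counting} will be applied.

\begin{lemma}\label{heat}
Let $g:\R\setminus\Z\to\{\pm\frac12\}$ be constant on each interval $(j,j+1)$, and not odd about any integer. Then the Taylor series of
$$F(x,t)=\sqrt{\frac2{\pi t}}\int_\R g(\xi)e^{-2(\xi-x)^2/t}\,d\xi$$
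at any real point $(x_0,t_0)$ with $t_0>0$ is transcendental.
\end{lemma}

\begin{proof}
Otherwise $(x_0,t_0)$ is a non-isolated common zero in $\C^2$ of $F$ and a nonzero polynomial $P$. We will follow the common zeros backwards in time.

Convolution with a Gaussian is injective on bounded functions, so $F(\cdot,t_0)$ vanishes at $x_0$ to some finite order $m$. Since $8F_t=F_{xx}$, the function $h^{-m}F(x_0+h\xi,t_0-h^2)$ is holomorphic at $h=0$. Its value there is a nonzero multiple of the Hermite polynomial $H_m(\sqrt2\,\xi)$, whose zeros are real and simple. Hence the zero set of $F$ near $(x_0,t_0)$ is the union of the curves
$$h\mapsto(x_0+h\xi_j(h),\,t_0-h^2),\qquad1\leq j\leq m,$$
where each $\xi_j$ is holomorphic, and real for real $h$. The polynomial $P$ vanishes on one of these curves.

Thus $P$ and $F$ vanish on the graph of a continuous real function $x=\varphi(t)$, defined on an interval $(t_1,t_0]$. Extend $\varphi$ maximally subject to $t_1\geq0$. Near $t_1$ it is given by a Puiseux series, so it has a limit $x_1\in\R\cup\{\pm\infty\}$.

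Suppose that $x_1$ is infinite. If $t_1=0$, then $\varphi$ takes values in $\frac12+\Z$ at arbitrarily small times, and there $|F|$ tends to $\frac12$, which is absurd. If $t_1>0$, choose integers $k_j\to x_1$ such that $g(\cdot+k_j)$ converges pointwise to some $\tilde g$. For each real $x$, the function $\varphi$ takes the values $x+k_j$ at times tending to $t_1$. So a Gaussian convolution of $\tilde g$ vanishes identically, although $|\tilde g|=\frac12$. This is again impossible.

Hence $x_1$ is finite. Moreover $t_1=0$, since otherwise the local argument at $(x_1,t_1)$ would extend $\varphi$ further. It follows that $g$ jumps at $x_1$, so that $x_1\in\Z$ and
$$F(x,t)=\pm\left(\Phi\left(\frac{2(x-x_1)}{\sqrt t}\right)-\frac12\right)+O(e^{-1/2t})\qquad(|x-x_1|\leq\tfrac12).$$
Therefore $\varphi(t)-x_1=O(e^{-1/2t})$. Being a Puiseux series, it is zero, and $F(x_1,t)=0$ for small $t$. However, $g(x_1+\xi)+g(x_1-\xi)$ is nonzero on some first interval $(j,j+1)$ with $j\geq0$. That interval dominates the integral $F(x_1,t)$ as $t\to0$, a contradiction.
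\end{proof}

\begin{lemma}\label{residue}
Let $f$ and $\psi$ be entire functions with $f(0)=0$, $\psi(0)\neq0$ and $f(1)=\psi(1)=1$, and let $\alpha\geq0$. Then the Taylor series of $e^{-\alpha t}f(x)-e^{2t}\psi(x)$ at $(x,t)=(1,0)$ is transcendental.
\end{lemma}

\begin{proof}
Suppose that $f(x)/\psi(x)=e^{(\alpha+2)t}$ on an algebraic branch. Then $x$ is not constant, since otherwise $t$ would be constant as well. By analytic continuation,
$$(\alpha+2)\,dt=d\log\big(f(x)/\psi(x)\big)$$
away from the poles of $x$. At a zero of $x$ the right-hand side has a nonzero residue, whereas $dt$ has none.
\end{proof}

For the third series, put
$$A(\xi)=\sum_{j\geq0}\int_{2j}^{2j+1}e^{-\xi a}\,da=\frac1{\xi(1+e^{-\xi})},\qquad
\widehat A(\xi,s)=\sum_{m\geq0}A^{(2m)}(\xi)\frac{(-2s)^m}{m!},$$
and regard $\widehat A$ as a formal power series centered at $(\pi,0)$.

\begin{lemma}\label{divergent}
Let $c\neq0$ and $0\leq\gamma\leq\pi/2$. The series
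$$\sqrt q\,\frac{\sin\theta}\theta\,e^u-c\,\widehat A(\xi,s),$$
centered at $(\theta,s,\xi,u,q)=(\gamma,0,\pi,0,1)$, is transcendental.
\end{lemma}

\begin{proof}
Suppose that it vanishes on an algebraic branch. Then $\widehat A(\xi,s)$ is a convergent series in the local parameter $\zeta$.

Assume first that $s$ is not identically zero. We may choose $\zeta$ so that $s/\xi^2=\zeta^\nu$ for some $\nu\geq1$. The function $A_1(\xi)=A(\xi)-1/(2\xi)$ is holomorphic for $|\xi-\pi|<\sqrt2\,\pi$, and
$$2\xi\widehat A(\xi,s)=\sum_{m\geq0}(-1)^mc_m\zeta^{\nu m}(1+g_m(\zeta)),\qquad c_m=\frac{2^m(2m)!}{m!},\quad g_m=\frac{2\xi^{2m+1}A_1^{(2m)}(\xi)}{(2m)!}.$$
Take a disc $|\zeta|\leq r$ on which $|\xi-\pi|\leq\pi/10$. Cauchy's estimate on circles of radius $1.3\pi$ gives $g_m\ll(3/4)^m$ on this disc. So the coefficient of $\zeta^{\nu N}$ is
$$(-1)^Nc_N+O\left(\sum_{m\leq N}c_m(3/4)^mr^{-\nu(N-m)}\right)=(-1)^Nc_N+O\left((3/4)^Nc_N\right),$$
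because $c_{m+1}/c_m=4(2m+1)$ tends to infinity. The series therefore diverges, a contradiction.

Hence $s=0$, and the identity
$$q\left(\frac{\sin\theta}\theta\right)^2e^{2u}\,\xi^2(1+e^{-\xi})^2=c^2$$
holds away from the finitely many poles of the coordinates. None of its factors can vanish there. A nonconstant meromorphic function takes every value, so $\theta$ and $\xi$ are constant. Then $e^{2u}$ is a constant multiple of $1/q$, and has no essential singularity. Thus $u$ is constant, and so is $q$, contrary to the definition of a branch.
\end{proof}

\section{Counting the exceptional pairs}

Fix $0<\eps<1/10$; implied constants may now depend on it. It remains to treat the pairs left out by Corollary~\ref{small_R}.

\begin{proposition}\label{large_R}
There are $O(X^{6\eps})$ integers $n\in(X/2,X]$ that belong to an exceptional pair with $R>X^\eps$.
\end{proposition}

We sort these pairs into classes. Let $L=\lceil3\log X\rceil$. The \textit{pattern} of a pair is the set of integers $|i|\leq L$ such that $(E+iQ,E+(i+1)Q)$ lies in an odd $K$-cell for every digit $K\geq Q$. There are $O(\log^2X)$ patterns. Indeed, let $P$ be the power of two in $(L,2L]$. The pattern is determined by $E/Q$ and $\lfloor d/Q\rfloor$ modulo $P$, and by whether each of the two $PQ$-cells adjacent to that of $\mu$ satisfies the conditions imposed by the digits $K\geq PQ$.

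The pairs in one class are required to have the same $R$, $Q$, $\eta$, $\tau$ and pattern, and to have $\log n$ and $\log\rho$ in prescribed intervals of length $X^{-2\eps}$. They must also be of the same one of the following types. Here $w=(\Delta-\kappa n)/R$.
\begin{enumerate}[(a)]
\item We have $\lambda\leq X^\eps$. In this case we prescribe $\Delta$.
\item We have $\lambda>X^\eps$ and $|\Delta_+-\Delta_-|\leq R\log^2X$. In this case we prescribe $\Delta$, and an interval of length $X^{-\eps}$ containing $w$.
\item We have $\lambda>X^\eps$ and $|\Delta_+-\Delta_-|>R\log^2X$. In this case we prescribe only an interval of length $X^{-\eps}$ containing $w$.
\end{enumerate}
By Proposition~\ref{sizes}, we have $\Delta/R=\beta\sqrt\lambda\ll X^\eps$ in type (a), and $w\ll\log X$ in types (b) and (c). In type (b) there are $O(\log^2X)$ choices for $\Delta$, since $\Delta_++\Delta_-=Q+R$. So there are $O(X^{6\eps})$ classes in all.

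\begin{proof}[Proof of Proposition~\ref{large_R}]
We show that the number of values of $n$ in a class is uniformly bounded. If not, choose a sequence of classes along which this number, and hence $X$, tends to infinity. In each class choose a base pair, and mark its parameters with a star. We pass to subsequences whenever convenient, and assume in particular that the type is fixed.

\medskip

Suppose first that the type is (a) or (b). Put $H=(\Delta+\sqrt X)\log X$. Theorem~\ref{threshold} gives $H\leq LQ$, so the set $M'=M\cap[-H,H]$ is the same for all pairs in the class. Define
$$T'(n,\rho)=\sum_{\ell\in M'}p(n,\ell-\rho).$$
Comparing each omitted term with the term $\ell=\tau(\Delta+\frac12)$ by means of \eqref{ratio}, we see that $1-T'/T$ is negligible for these pairs. Proposition~\ref{sizes} gives $\Delta\ll n/R+\sqrt{n\log n}$, so that $H=o(X)$. Throughout the class we also have
\begin{equation}\label{cluster}
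\beta_*^2\,|n/n_*-1|\ll X^{-\eps}.
\end{equation}
In type (a) this holds because $\beta_*^2\ll X^\eps$. In type (b) it holds because $\beta_*^2\ll\lambda_*$ and $\kappa|n-n_*|\leq RX^{-\eps}$.

Let $S$ be the set of points $(n,2\rho)\in\Z^2$ coming from the class. There are two cases, according to the behavior of $\beta_*$.

\medskip

\noindent\textit{Case 1: type (a) or (b), with $\beta_*$ bounded.} Proposition~\ref{sizes} gives $\lambda_*\asymp1$, so $R\asymp\sqrt X$ and $\Delta\ll R$. Put $x=\rho/R$ and $t=n/R^2$. We may assume that $(x_*,t_*)$ tends to a real point $(x_0,t_0)$ with $t_0>0$. We may also assume that, for each $j$, the half-integers in $(jR,(j+1)R)$ eventually all belong to $M'$ or eventually all avoid it. Set $g=\frac12$ on $(j,j+1)$ if $j$ is even and the second alternative holds, and $g=-\frac12$ otherwise.

For $\ell\in M'$ we have $\ell\ll\sqrt X\log X$, so \eqref{stirling} gives
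$$p(n,\ell-\rho)=\frac{1+o(1)}R\sqrt{\frac2{\pi t}}\,e^{-2(\ell/R-x)^2/t}$$
on a small complex neighborhood of $(x_0,t_0)$. On the same neighborhood, \eqref{def_B} shows that $B$ converges to
$$\sum_{k\geq 1\text{ odd}}\frac2{\pi k}\,e^{-\pi^2k^2t/8}\sin\pi kx.$$
This is the convolution of the same Gaussian with the square wave equal to $\frac12(-1)^j$ on $(j,j+1)$. By dominated convergence of Riemann sums, $B-T'$ converges uniformly to the function $F$ of Lemma~\ref{heat}.

The function $g$ equals $-\frac12$ on $(j,j+1)$ for every odd $j$, and also for some even $j$, because $\Delta\ll R$. Reflection about an integer reverses the parity of $j$, so $g$ is not odd about any integer. By Lemma~\ref{heat} and Remark~\ref{holomorphic}, Proposition~\ref{counting} applies with $z=(x-x_*,t-t_*)$ and $\delta=\eps$. Hence $|S|$ is bounded, a contradiction.

\medskip

\noindent\textit{Case 2: type (a) or (b), with $\beta_*\to\infty$.} This time put
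$$\rho=\rho_*x,\qquad n=n_*(1+t/\beta_*^2).$$
All estimates in this case are uniform for $(x,t)$ in compact subsets of $\C^2$. By Proposition~\ref{sizes} we have $\rho\ll\sqrt{n_*}/\beta_*=o(\Delta)$, and we may assume that $4\Delta\rho_*/n_*$ has a finite limit $c$.

For $y=o(n)$, the partial derivatives of $nI(2y/n)$ with respect to $y$ and $n$ are $(4+o(1))y/n$ and $-(2+o(1))y^2/n^2$. Writing $\ell=a\Delta\in M'$, so that $|a|>1$, we deduce from \eqref{stirling} that
$$\frac{p(n,\ell-\rho)}{p(n_*,\ell)}=\exp\left(2a^2t+cax+o(a^2)\right).$$
The positive weights $p(n_*,\ell)$ concentrate at $a=\pm1$. Indeed, $M'$ contains at least a quarter of the half-integers with $\Delta<\tau\ell<\Delta+\sqrt{n_*}$, so $T'(n_*,0)\geq e^{-(2+o(1))\beta_*^2}$. On the other hand, for fixed $a_0>1$ and $C>0$,
$$\sum_{\ell\in M',\ |a|>a_0}p(n_*,\ell)\,e^{Ca^2}\ll e^{-(2\beta_*^2-C)a_0^2}.$$
Since $T'(n_*,\rho_*)\sim B(n_*,\rho_*)$, it follows that along a subsequence
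\begin{equation}\label{limit_T}
T'(n,\rho)/B(n_*,\rho_*)\to e^{2t}\psi(x),
\end{equation}
where $\psi$ is a nonnegative combination of $e^{cx}$ and $e^{-cx}$ with $\psi(1)=1$. In particular $\psi(0)\neq0$.

We claim that along a further subsequence
\begin{equation}\label{limit_B}
B(n,\rho)/B(n_*,\rho_*)\to e^{-\alpha t}f(x),
\end{equation}
where $\alpha\geq0$, and $f(x)$ is either $x$ or $\sin(\gamma x)/\sin\gamma$ with $0<\gamma\leq\pi/2$. If $\lambda_*\to\infty$ this follows from \eqref{first_term}, because $-n_*\log\cos(\pi/2R)\ll\lambda_*\ll\beta_*^2$.

Suppose instead that $\lambda_*$ is bounded. On the polydisc $|n/n_*-1|\leq\frac12$, $|\rho|\leq\sqrt{n_*}$, formula \eqref{def_B} gives
$$\left|\frac{\sqrt{n_*}}\rho B(n,\rho)\right|\leq\pi\sqrt{\lambda_*}\sum_{k\geq1}\exp\left(\pi k\sqrt{\lambda_*}-\frac{\pi^2k^2\lambda_*}{16}\right)\ll1.$$
This holomorphic function is $\gg1$ at the base pair, by Lemma~\ref{bias}. For bounded $(x,t)$ we have $n/n_*\to1$ and $\rho/\sqrt{n_*}\to0$. So Cauchy's estimate yields \eqref{limit_B} with $\alpha=0$ and $f(x)=x$.

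By \eqref{limit_T} and \eqref{limit_B}, the function $(B-T')/B(n_*,\rho_*)$ converges to a function of the form in Lemma~\ref{residue}, and it is negligible on the class. In view of \eqref{cluster}, Proposition~\ref{counting} applies with $z=(x-1,t)$ and $\delta=\eps$. Again $|S|$ is bounded, a contradiction.

\medskip

\noindent\textit{Case 3: type (c).} Let $S$ be the set of points $(n,2\rho,\Delta)\in\Z^3$ coming from the class. We have $\Delta\asymp n/R$ by Proposition~\ref{sizes}, and $R\log^2X<Q$. Put $y=\Delta-\tau\rho$. By \eqref{mask} and \eqref{ratio}, up to a negligible relative error,
$$T=\sum_jp(n,y+j),$$
where $j$ runs over the half-integers in $(0,R)+2R\Z$ with $0<j<R\log^2X$. The term $\omega$ in \eqref{first_term} is negligible as well.

Let $\xi_0=4R\kappa$, which tends to $\pi$, and introduce the rational functions
$$\theta=\frac{\pi\rho}R,\qquad s=\frac{R^2}n,\qquad\xi=\frac{4Ry}n,\qquad v=\frac{\xi^2-\xi_0^2}{8s},\qquad q=\frac{n\rho^2}{n_*\rho_*^2}.$$
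We set $u=v-v_*$ and
$$z=(\theta-\theta_*,\ s,\ \xi-\xi_0,\ u,\ q-1).$$
Note that $\xi-\xi_0=4s(w-\tau\rho/R)$ and $v=\frac12(w-\tau\rho/R)(\xi+\xi_0)$. Hence $v_*\ll\log X$, and $|z|\ll X^{-\eps}\log^2X$ on $S$. This is condition (i) of Proposition~\ref{counting}, with $\delta=\eps/2$. Condition (ii) holds with $U_0=s\geq1/X$, since
$$n=\frac{R^2}s,\qquad2\rho=\frac{2R\theta}\pi,\qquad\Delta=\frac{R\xi}{4s}+\frac{\tau R\theta}\pi.$$

To verify (iii), put $I_R(\xi)=R^2I(\xi/2R)$, which is $\xi^2/8+O(R^{-2})$ on compact sets. With $a=j/R$ we have
$$nI\left(\frac{2(y+j)}n\right)=\frac{I_R(\xi+4sa)}s,\qquad\cos^n\frac\pi{2R}=e^{-I_R(\xi_0)/s}.$$
Moreover $(I_R(\xi)-I_R(\xi_0))/s=v\,\vartheta(\xi)$, where $\vartheta=1+O(R^{-2})$ is holomorphic on a fixed disc about $\pi$. Fix $N$. By \eqref{first_term} and \eqref{stirling}, the equation $B=T$ becomes
\begin{equation}\label{third}
\sqrt q\,\frac{\sin\theta}\theta\,e^{(v_*+u)\vartheta(\xi)-v_*}=c_*\,\mathcal A(\xi,s)\left(1+O_N(X^{-N})\right).
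\end{equation}
Here $c_*>0$ depends only on the base pair, and
$$\mathcal A(\xi,s)=\frac1R\sum_j\exp\left(-4a\int_0^1I_R'(\xi+4sah)\,dh\right)\left(1+\mathcal E_N\left(\frac s{R^2},\frac{\xi+4sa}{2R}\right)\right).$$

Consider the region $|s|\leq X^{-\eps/2}$, $|\xi-\pi|\leq\frac12$, where $sa\to0$ uniformly in $j$. There the derivatives of order $k$ of the summand are $O_k((1+a)^{2k}e^{-2a})$, so each derivative of $\mathcal A$ is bounded. At $(\xi_0,0)$ the derivatives of the summand converge, locally uniformly in $a$, to those of $e^{-\xi a-2sa^2}$ at $(\pi,0)$. Passing from Riemann sums to integrals, we find that the Taylor series of $\mathcal A$ at $(\xi_0,0)$ converges coefficientwise to $\widehat A$.

We may assume that $\theta_*\to\gamma\in[0,\pi/2]$. Since $v_*/R^2\to0$, the left-hand side of \eqref{third} converges to $\sqrt q\,e^u\sin\theta/\theta$ on a fixed complex neighborhood of $z=0$. Evaluating \eqref{third} at the base pair shows that $c_*$ has a finite nonzero limit $c$. Hence the Taylor polynomials at $z=0$ of the left-hand side minus $c_*\mathcal A$ satisfy (iii), where $F$ is the series of Lemma~\ref{divergent}. Proposition~\ref{counting} shows that $|S|$ is bounded, which is the final contradiction.
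\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Summing Corollary~\ref{small_R} and Proposition~\ref{large_R} over dyadic intervals, and using Proposition~\ref{few_d}, we obtain $O(X^{7\eps})$ exceptional pairs with $n\leq X$. By Theorem~\ref{threshold}, every exceptional pair has $n<3RQ<d^2$. So there are $O(X^{14\eps})$ exceptional pairs with $d\leq X$, and $\eps$ may be taken arbitrarily small.
\end{proof}

\begin{thebibliography}{CGM15}

\bibitem[BN17]{BN}
G.~Binyamini and D.~Novikov.
\newblock The Pila--Wilkie theorem for subanalytic families: a complex analytic approach.
\newblock {\em Compos. Math.}, 153:2171--2194, 2017.

\bibitem[BP89]{BP}
E.~Bombieri and J.~Pila.
\newblock The number of integral points on arcs and ovals.
\newblock {\em Duke Math. J.}, 59:337--357, 1989.

\bibitem[CGM15]{CGM}
F.~N. Castro, O.~E. Gonz\'alez, and L.~A. Medina.
\newblock A divisibility approach to the open boundary cases of Cusick--Li--St\u anic\u a's conjecture.
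\newblock {\em Cryptogr. Commun.}, 7:379--402, 2015.

\bibitem[CLS08]{CLS08}
T.~W. Cusick, Y.~Li, and P.~St\u anic\u a.
\newblock Balanced symmetric functions over $GF(p)$.
\newblock {\em IEEE Trans. Inform. Theory}, 54:1304--1307, 2008.
\newblock Extended version, arXiv:math/0608369.

\bibitem[CLS09]{CLS09}
T.~W. Cusick, Y.~Li, and P.~St\u anic\u a.
\newblock On a conjecture for balanced symmetric Boolean functions.
\newblock {\em J. Math. Cryptol.}, 3:273--290, 2009.

\bibitem[CM11]{CM}
F.~N. Castro and L.~A. Medina.
\newblock Linear recurrences and asymptotic behavior of exponential sums of symmetric Boolean functions.
\newblock {\em Electron. J. Combin.}, 18(2):Paper 8, 2011.

\bibitem[CP02]{CP}
E.~R. Canfield and C.~Pomerance.
\newblock On the problem of uniqueness for the maximum Stirling number(s) of the second kind.
\newblock {\em Integers}, 2:Paper A1, 2002.

\bibitem[GGZ16]{GGZ}
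Y.~Guo, G.~Gao, and Y.~Zhao.
\newblock Recent results on balanced symmetric Boolean functions.
\newblock {\em IEEE Trans. Inform. Theory}, 62:5199--5203, 2016.

\bibitem[GLZ11]{GLZ}
G.~Gao, W.~Liu, and X.~Zhang.
\newblock The degree of balanced elementary symmetric Boolean functions of $4k+3$ variables.
\newblock {\em IEEE Trans. Inform. Theory}, 57:4822--4825, 2011.

\bibitem[Hab18]{Hab}
P.~Habegger.
\newblock Diophantine approximations on definable sets.
\newblock {\em Selecta Math. (N.S.)}, 24:1633--1675, 2018.

\bibitem[PW06]{PW}
J.~Pila and A.~J. Wilkie.
\newblock The rational points of a definable set.
\newblock {\em Duke Math. J.}, 133:591--616, 2006.

\bibitem[STP13]{STP}
W.~Su, X.~Tang, and A.~Pott.
\newblock A note on a conjecture for balanced elementary symmetric Boolean functions.
\newblock {\em IEEE Trans. Inform. Theory}, 59:665--671, 2013.

\bibitem[ZS13]{ZS}
A.~M. Zubkov and A.~A. Serov.
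\newblock A complete proof of universal inequalities for the distribution function of the binomial law.
\newblock {\em Theory Probab. Appl.}, 57:539--544, 2013.

\end{thebibliography}

\end{document}
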